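\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\concat}{{}^\smallfrown}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\setof}[2]{\{#1\colon #2\}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[A non-Plichko subspace of $\ell_1(\omega_1)$]{A non-Plichko subspace of $\ell_1(\omega_1)$ with a semi-Eberlein dual ball}
\author{Claude}
\date{Autonomous unpublished manuscript}


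\subjclass{Primary: 46B26; Secondary: 46B28, 54D30.}

\keywords{Plichko space, Valdivia compact, semi-Eberlein compact, separable complementation property, norming Markushevich basis}

\begin{abstract}
We construct a closed subspace of $\ell_1(\omega_1)$ which fails the separable complementation property, although its dual unit ball is semi-Eberlein. This gives a negative answer to Kalenda's question whether a Banach space with a Valdivia dual ball must be Plichko. It also shows that a subspace of $\ell_1(\Gamma)$ need not be Plichko or have a norming Markushevich basis. After a renorming, the dual ball of the example is homeomorphic to a Tikhonov cube. In contrast, we prove that all closed subspaces of $C[0,\omega_1]$ are Plichko.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with two problems on Plichko spaces, that is, Banach spaces $X$ containing a linearly dense set $M$ such that the functionals which are countably supported on $M$ form a norming subspace of $X^*$. If this subspace is $1$-norming then $X$ is called $1$-Plichko. The class contains all weakly compactly generated spaces, all $L_1$ spaces and all spaces with a norming Markushevich basis; see the surveys \cite{Ka1, HR}. Its usefulness comes from a rich supply of projections. In particular, a Plichko space has the {\em separable complementation property} (SCP): each separable subspace is contained in a complemented separable subspace.

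The first problem asks whether this structure can be recovered from the topology of the dual ball. If $X$ is $1$-Plichko then the evaluations at the points of $M$ show that $B_{X^*}$ is Valdivia compact. The converse holds for $X=C(K)$ when $K$ has a dense set of $G_\delta$ points \cite[Theorem 5.3]{Ka1}. Kalenda \cite{Ka2} found a space with a Valdivia dual ball which is not $1$-Plichko, and left open whether every space with a Valdivia dual ball is at least Plichko. The question is recorded as open in \cite[Section 3]{HR}.

The second problem concerns subspaces and goes back to \cite{Ka1}. Kubi\'s \cite{Ku1} found the first non-Plichko subspace of a Plichko space. It is a space of continuous functions on a compact line and it has the SCP. Further examples among such function spaces appear in \cite{KK}. As far as we know, the cases of subspaces of $\ell_1(\Gamma)$ and of $C[0,\omega_1]$ have remained undecided. The related question, whether the existence of a norming Markushevich basis passes to subspaces, is one of the open problems discussed in \cite{HR}.

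We answer both problems with one example, constructed in ZFC. It is a closed subspace $Y$ of $\ell_1(\omega_1)$ which fails the SCP (Theorem \ref{noproj}) and whose dual ball, for the norm inherited from $\ell_1(\omega_1)$, is semi-Eberlein and hence Valdivia (Theorem \ref{ball}). For a suitable equivalent norm the dual ball of $Y$ is even homeomorphic to that of $\ell_1(\omega_1)$ (Theorem \ref{cube}). The space $C[0,\omega_1]$ behaves in the opposite way: all its closed subspaces are Plichko (Theorem \ref{ordinal}).

Semi-Eberlein compacta were introduced by Kubi\'s and Leiderman \cite{KL}, and our starting point is the idea behind their preservation theorem \cite[Lemma 4.1 and Theorem 4.2]{KL}. Given a retraction with a metrizable kernel, they describe a point by its image together with countably many coordinates which vanish on the retract. Coordinates of this kind lead to a dense set of points in $c_0(\Gamma)$. When this is done in a dual ball, neither the retractions nor the coordinates have to be affine. So we look for a space in which functionals can be extended weak$^*$ continuously, but in which linear extension is impossible. The continuous extensions will come from a compact operator. The linear ones will be excluded by spreading a space without the approximation property along a well-founded tree.

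The other ingredients also have a history. Weak$^*$ continuous extension of functionals is the tool of Zippin and Johnson for extending operators into $C(K)$ spaces, see \cite{JZ}. Failure of the approximation property was used as an obstruction to complementation by Johnson and Szankowski \cite{JS}. Lemma \ref{bounded} is a variant of Bourgain's ordinal index argument \cite{B}. The paper ends with a few questions.

\section{Notation and definitions}

Banach spaces are real, subspaces are closed and operators are bounded and linear. The closed unit ball of $X$ is denoted by $B_X$. Subsets of dual spaces carry the weak$^*$ topology, unless the norm is mentioned. We put $\N=\{1,2,\dots\}$ and $\ell_1=\ell_1(\N)$. The unit vectors of $\ell_1(\Gamma)$ are denoted by $e_\gamma$.

A compact space is {\em Valdivia} if it has a copy in some $\R^\Gamma$ in which the countably supported points are dense. It is {\em semi-Eberlein} if it has a copy in which the points of $c_0(\Gamma)$ are dense. A linear set $F\subseteq X^*$ is {\em norming} if $x\mapsto\sup\setof{|f(x)|}{f\in F\cap B_{X^*}}$ is an equivalent norm on $X$, and {\em $1$-norming} if this is the original norm. A Markushevich basis is {\em norming} if the span of its coefficient functionals is norming. We shall use the following known implications (see \cite{Ka1, Ku2}):
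$$\text{norming M-basis}\implies\text{Plichko}\implies\text{projectional skeleton}\implies\text{SCP}.$$

A Banach space has the {\em approximation property} (AP) if its identity is a limit of finite rank operators, uniformly on compact sets. This property is preserved by isomorphisms and by finite direct sums. It is also preserved by arbitrary $\ell_1$-sums, because the projections onto finite subsums tend to the identity uniformly on compact sets.

We need the following classical results.

\begin{enumerate}
\item[(F1)] (Grothendieck, see \cite[Theorem 1.e.4]{LT}) A Banach space $X$ fails the AP iff there are $x_n\in X$ and $f_n\in X^*$ such that $\sum_n\|f_n\|\|x_n\|<\infty$, $\sum_nf_n(x_n)=1$ and $\sum_nf_n(x)x_n=0$ for all $x\in X$.
\item[(F2)] (Grothendieck, see \cite[Proposition 1.e.2]{LT}) Every compact subset of a Banach space $H$ is contained in $\setof{\sum_kv(k)h_k}{v\in B_{\ell_1}}$ for some norm null sequence $(h_k)$ in $H$.
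\item[(F3)] (Szankowski \cite{Sz}) Some subspace of $\ell_1$ fails the AP.
\item[(F4)] (Michael \cite{M}) Consider a lower semicontinuous map from a compact space $Z$ into the nonempty closed convex subsets of a Banach space. Every continuous selection defined on a closed subset of $Z$ extends to a continuous selection on $Z$.
\item[(F5)] (Bartle--Graves, see \cite[Proposition 7.2]{M}) A quotient map $X\to X/X_0$ of Banach spaces has a norm continuous right inverse $g$ with $\|g(\eta)\|\le2\|\eta\|$ for all $\eta$.
\item[(F6)] (Shchepin \cite{Sh}) A compact absolute retract of weight $\aleph_1$ in which every point has character $\aleph_1$ is homeomorphic to $[0,1]^{\omega_1}$.
\end{enumerate}
Facts (F4) and (F6) are used only in Theorem \ref{cube}.

\section{Subspaces of $\ell_1(\kappa)$ built on trees}\label{construction}

We first prepare the separable part of the construction.

\begin{lemma}\label{seed}
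There exist a subspace $E\subseteq\ell_1$, a Banach space $H$ and a compact operator $J\colon E\to H$ such that:
\begin{enumerate}
\item[(a)] the finitely supported elements of $E$ are dense in $E$;
\item[(b)] if $J=\Theta A$ for some operators $A\colon E\to X$ and $\Theta\colon X\to H$, then $X$ fails the AP.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E'\subseteq\ell_1$ be given by (F3) and let $(u_k,u_k^*)_{k\in\N}$ be a Markushevich basis of $E'$. Choose finitely supported $v_k\in\ell_1$ with $\sum_k\|u_k^*\|\|v_k-u_k\|<1$. The operator $x\mapsto x+\sum_ku_k^*(x)(v_k-u_k)$ is an isomorphic embedding of $E'$ into $\ell_1$ which sends $u_k$ to $v_k$. Its range $E$ satisfies (a) and fails the AP.

Take $x_n\in E$ and $f_n\in E^*$ as in (F1). After rescaling we may assume that $\sum_n\|x_n\|<\infty$ and $\|f_n\|\to0$. Then $Jx=(f_n(x))_{n\in\N}$ defines a compact operator from $E$ to $c_0$. Let $H$ be the closure of its range. The operator $h\mapsto\sum_nh(n)x_n$ from $c_0$ to $E$ vanishes on $J[E]$, hence on $H$.

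Suppose $J=\Theta A$ as in (b) and define $g_n\in X^*$ by $g_n(z)=(\Theta z)(n)$. Then $\sum_n\|g_n\|\|Ax_n\|<\infty$ and $\sum_ng_n(Ax_n)=\sum_nf_n(x_n)=1$. For $z\in X$ we have $\Theta z\in H$, so
$$\sum_ng_n(z)Ax_n=A\Bigl(\sum_n(\Theta z)(n)x_n\Bigr)=0.$$
By (F1), $X$ fails the AP.
\end{proof}

From now on $E$, $H$ and $J$ are fixed. Let $E_n=E\cap\operatorname{span}\{e_1,\dots,e_n\}$, so that $\bigcup_nE_n$ is dense in $E$.

\begin{lemma}\label{SD}
There are an operator $S\colon\ell_1\to H$ and a compact operator $D\colon\ell_1\to\ell_1$ such that $\|D\|\le1/3$ and $J[B_E]\subseteq SD[B_{\ell_1}]$.
\end{lemma}

\begin{proof}
Apply (F2) to the closure of $J[B_E]$ and put $d_k=\min\{1/3,\|h_k\|+1/k\}$. Then $d_k\to0$ and the sequence $(h_k/d_k)$ is bounded. Let $De_k=d_ke_k$ and $Se_k=h_k/d_k$.
\end{proof}

Fix an uncountable cardinal $\kappa$. Let $T$ be the set of all nonempty finite strictly decreasing sequences of ordinals below $\kappa$. We write $|t|$ for the length of $t$, $t\rest k$ for its initial segment of length $k$, and $s\subseteq t$ if $s$ is an initial segment of $t$. For $t\in T$ with $|t|=n$ define the isometric embedding
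$$j_t\colon E_n\to\ell_1(T),\qquad j_tx=\sum_{k=1}^nx(k)e_{t\rest k}.$$
Observe that $j_t$ extends $j_s$ whenever $s\subseteq t$. Let $W$ be the closed linear span of the ranges of all the $j_t$. For $s\in T$ let $Q_s$ be the coordinate projection of $\ell_1(T)$ onto $\ell_1(\setof{t\in T}{s\subseteq t})$ and let
$$W_s=\overline{\operatorname{span}}\,\setof{Q_sj_tx}{s\subseteq t\in T,\ x\in E_{|t|}}.$$
When $s$ has a single term $\al$, we write $W_\al$. In this case $Q_sj_t=j_t$ for every $t\supseteq s$. The spaces $W_\al$ are disjointly supported, therefore
\begin{equation}\label{sum}
W=\Bigl(\bigoplus_{\al<\kappa}W_\al\Bigr)_{\ell_1}.
\end{equation}

\begin{proposition}\label{AP}
The space $W$ has the approximation property.
\end{proposition}

\begin{proof}
By \eqref{sum}, it is enough to show that each $W_s$ has the AP. We use induction on the last term $\al$ of $s$. Let $R$ be the projection of $\ell_1(T)$ which replaces the $s$-th coordinate by zero. Its kernel is one-dimensional, so $R[W_s]$ is closed. We have $RQ_sj_s=0$, and $RQ_sj_t=Q_{s\concat\beta}j_t$ whenever $s\concat\beta\subseteq t$. Thus $R[W_s]$ is the closed span of the spaces $W_{s\concat\beta}$, $\beta<\al$. These spaces are disjointly supported, so $R[W_s]$ is their $\ell_1$-sum (the zero space if $\al=0$). By the induction hypothesis, it has the AP. Finally, $W_s$ is isomorphic either to $R[W_s]$ or to $R[W_s]\oplus\R$.
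\end{proof}

The norm one operator $\ell_1(T)\to\ell_1$ given by $e_t\mapsto e_{|t|}$ sends $j_tx$ to $x$. Hence it restricts to an operator $\pi\colon W\to E$ with $\|\pi\|\le1$ and $\pi j_tx=x$. Our example is the space
$$Y(\kappa)=\setof{(x,w)\in\ell_1\oplus_1W}{Sx=J\pi w}.$$
It is a subspace of $\ell_1\oplus_1\ell_1(T)$, which we identify with $\ell_1(\kappa)$. We put $Y_0=\ker S$ and regard it as a separable subspace of $Y(\kappa)$, identifying $x$ with $(x,0)$.

Let us call $v\in\ell_1$ a {\em lift} of $w\in W$ if $SDv=J\pi w$, or equivalently if $(Dv,w)\in Y(\kappa)$. Lemma \ref{SD} shows that
\begin{equation}\label{lift}
\text{every $w\in W$ has a lift $v$ with $\|v\|\le\|w\|$.}
\end{equation}

\section{A non-complementation theorem}

The tree $T$ has no infinite branch, and this is why $W$ has the AP. The next lemma says that an operator with a small range nevertheless behaves as if an infinite branch existed.

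\begin{lemma}\label{bounded}
Let $V$ be a Banach space with $\dens V<\kappa$. Assume that $U\colon W\to V$ and $\Theta\colon V\to H$ are operators with $\Theta U=J\pi$. Then there is an operator $A\colon E\to V$ with $\Theta A=J$.
\end{lemma}

\begin{proof}
Let $\lambda=\max\{\dens V,\aleph_0\}$ and $\mu=\lambda^+$, so that $\mu\le\kappa$. We construct operators $A_n\colon E_n\to V$ such that the following holds for every $n$.
\begin{enumerate}
\item[$(*)_n$] For each $\al<\mu$ there is a strictly decreasing sequence $t$ of length $n$, with terms in $[\al,\mu)$, such that $\|Uj_{t\rest k}-A_k\|<1/k$ for $1\le k\le n$.
\end{enumerate}
The empty sequence witnesses $(*)_0$. Assume $(*)_n$. For each $\al<\mu$ let $s_\al$ be a witness for $\al+1$ and put $t_\al=s_\al\concat\al\in T$. Since $E_{n+1}$ is finite-dimensional, the space of operators from $E_{n+1}$ to $V$ has a dense subset of size $\le\lambda$. Hence there is an operator $A_{n+1}$ such that
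$$\|Uj_{t_\al}-A_{n+1}\|<1/(n+1)$$
for unboundedly many $\al<\mu$. The corresponding sequences $t_\al$ witness $(*)_{n+1}$.

Let $k\le n$ and $x\in E_k$. Take any $t$ as in $(*)_n$. Since $j_tx=j_{t\rest k}x$ and $\Theta Uj_tx=Jx$, we get
\begin{align*}
\|A_nx-A_kx\|&\le(1/n+1/k)\|x\|,\\
\|A_nx\|&\le(\|U\|+1/n)\|x\|,\\
\|\Theta A_nx-Jx\|&\le\|\Theta\|\|x\|/n.
\end{align*}
Consequently $Ax=\lim_nA_nx$ exists for every $x\in\bigcup_kE_k$ and satisfies $\|Ax\|\le\|U\|\|x\|$ and $\Theta Ax=Jx$. It remains to extend $A$ to $E$ by continuity.
\end{proof}

\begin{theorem}\label{noproj}
Let $\kappa$ be an uncountable cardinal. If an operator $P\colon Y(\kappa)\to Y(\kappa)$ is the identity on $Y_0$, then its range has density $\kappa$. In particular, the separable subspace $Y_0$ is contained in no complemented subspace of $Y(\kappa)$ of density less than $\kappa$.
\end{theorem}

\begin{proof}
Suppose that the range of $P$ has density less than $\kappa$. Let $X=\ell_1\oplus_1W$ and define $\Theta\colon X\to H$ by $\Theta(x,w)=J\pi w-Sx$. Then $Y(\kappa)=\ker\Theta$. Given $w\in W$, choose $x$ with $(x,w)\in Y(\kappa)$ and put
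$$Uw=P(x,w)-(x,0)\in X.$$
Two choices of $x$ differ by an element of $Y_0$, which is fixed by $P$. So $U$ is well defined and linear. It is bounded, because by \eqref{lift} we can choose $x$ with $\|x\|\le\|w\|/3$. Moreover
$$\Theta Uw=-\Theta(x,0)=Sx=J\pi w.$$
The closure $V$ of $U[W]$ lies in the closed span of $\ell_1\times\{0\}$ and the range of $P$, so $\dens V<\kappa$. Lemma \ref{bounded} gives an operator $A\colon E\to V\subseteq X$ with $\Theta A=J$. By Lemma \ref{seed}(b), $X$ fails the AP. This contradicts Proposition \ref{AP}.
\end{proof}

\begin{corollary}\label{notplichko}
The subspace $Y(\omega_1)$ of $\ell_1(\omega_1)$ is not isomorphic to a complemented subspace of any space with the SCP. In particular, it fails the SCP, has no projectional skeleton and is not Plichko.
\end{corollary}

\begin{proof}
Suppose that $Q$ is a projection of a space $X$ onto $Y(\omega_1)$ and that $R$ is a projection of $X$ onto a separable subspace containing $Y_0$. Then the restriction of $QR$ to $Y(\omega_1)$ contradicts Theorem \ref{noproj}.
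\end{proof}

The unit vectors of $\ell_1(\omega_1)$ form a $1$-norming Markushevich basis. Hence:

\begin{corollary}
A subspace of a space with a $1$-norming Markushevich basis may have no norming Markushevich basis.
\end{corollary}

\section{The dual ball is semi-Eberlein}

In this section $\kappa=\omega_1$ and $Y=Y(\omega_1)$. Only countably many elements of $T$ start with a given $\al<\omega_1$, so each $W_\al$ is separable. We are going to choose, continuously, a distinguished extension to $Y$ of each functional in $B_{Y_0^*}$. Following the idea of \cite[Lemma 4.1]{KL}, a functional on $Y$ is then described by its restriction to $Y_0$ and by its deviation from the distinguished extension.

\begin{lemma}\label{selector}
There is a weak$^*$-to-norm continuous map $b\colon B_{Y_0^*}\to\ell_1^*$ such that for every $\xi\in B_{Y_0^*}$ we have $\|b(\xi)\|\le2/3$ and
\begin{equation}\label{agree}
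b(\xi)(v)=\xi(Dv)\quad\text{whenever }SDv=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $G=\ker SD$. The restriction $D_0\colon G\to Y_0$ of $D$ is compact, so its adjoint is weak$^*$-to-norm continuous on $B_{Y_0^*}$. Also $\|D_0^*\|\le1/3$. By the Hahn--Banach theorem, the restriction map $\ell_1^*\to G^*$ is a quotient map. Let $g$ be its right inverse given by (F5) and put $b(\xi)=g(D_0^*\xi)$.
\end{proof}

Let $L=\setof{\psi\in Y^*}{\|\psi\rest Y_0\|\le1}$. For $\psi\in L$ and $w\in W$ define
$$\widehat\psi(w)=\psi(Dv,w)-b(\psi\rest Y_0)(v),$$
where $v$ is a lift of $w$.

\begin{lemma}\label{chart}
The map $\psi\mapsto(\psi\rest Y_0,\widehat\psi)$ is a well defined continuous bijection from $L$ onto $B_{Y_0^*}\times W^*$. Its inverse sends $(\xi,\chi)$ to the functional
\begin{equation}\label{inverse}
\psi(x,w)=\xi(x-Dv)+b(\xi)(v)+\chi(w),
\end{equation}
where $v$ is any lift of $w$.
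\end{lemma}

\begin{proof}
If $(x,w)\in Y$ and $v$ is a lift of $w$ then $x-Dv\in Y_0$, so the right-hand side of \eqref{inverse} makes sense. Two lifts of $w$ differ by an element of $\ker SD$. By \eqref{agree}, neither $\widehat\psi(w)$ nor the right-hand side of \eqref{inverse} depends on the choice of $v$. Hence both formulas define linear functionals, and these are bounded by \eqref{lift}.

Every $\psi\in L$ satisfies \eqref{inverse} with $\xi=\psi\rest Y_0$ and $\chi=\widehat\psi$, because $(x,w)=(x-Dv,0)+(Dv,w)$. Conversely, let $\psi$ be defined by \eqref{inverse}. Taking $w=0$ and $v=0$ we get $\psi\rest Y_0=\xi$, and then taking $x=Dv$ we get $\widehat\psi=\chi$. Finally, for fixed $w$ and $v$ the number $\widehat\psi(w)$ depends continuously on $\psi\in L$, by Lemma \ref{selector}.
\end{proof}

The distinguished extensions are the functionals with $\widehat\psi=0$. The point of the next proof is that $\widehat\psi$ can be set to zero on any family of summands $W_\al$ without leaving the unit ball.

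\begin{theorem}\label{ball}
For the norm inherited from $\ell_1(\omega_1)$, the ball $B_{Y^*}$ is semi-Eberlein.
\end{theorem}

\begin{proof}
Choose a dense sequence $(u_k)_{k\in\N}$ in $B_{Y_0}$ and, for each $\al<\omega_1$, a dense sequence $(w_{\al,k})_{k\in\N}$ in $B_{W_\al}$. Let $\Gamma=\N\cup(\omega_1\times\N)$ and define $h\colon B_{Y^*}\to\R^\Gamma$ by
$$h(\psi)(k)=\frac{\psi(u_k)}k,\qquad h(\psi)(\al,k)=\frac{\widehat\psi(w_{\al,k})}k.$$
By Lemma \ref{chart} and \eqref{sum}, $h$ is continuous and one-to-one, so it is an embedding. If $\widehat\psi$ vanishes on all but finitely many $W_\al$ then $h(\psi)\in c_0(\Gamma)$. We show that such functionals are dense in $B_{Y^*}$.

Fix $\psi\in B_{Y^*}$ and let $\xi=\psi\rest Y_0$. By the Hahn--Banach theorem there are $\phi\in B_{\ell_1^*}$ and $\chi\in B_{W^*}$ such that $\psi(x,w)=\phi(x)+\chi(w)$ on $Y$. Put $\theta=\chi-\widehat\psi\in W^*$. If $v$ is a lift of $w$ then
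\begin{equation}\label{theta}
\theta(w)=b(\xi)(v)-\phi(Dv).
\end{equation}
By \eqref{lift}, this gives $\|\theta\|\le2/3+1/3=1$.

For a finite set $F\subseteq\omega_1$ let $\chi_F\in W^*$ be the functional which agrees with $\chi$ on $W_\al$ for $\al\in F$, and with $\theta$ on $W_\al$ for $\al\notin F$. By \eqref{sum}, it exists and $\|\chi_F\|\le1$. Therefore
$$\psi_F(x,w)=\phi(x)+\chi_F(w)$$
defines an element of $B_{Y^*}$. We have $\psi_F\rest Y_0=\xi$, so \eqref{theta} yields $\widehat{\psi_F}=\chi_F-\theta$. This functional vanishes on $W_\al$ for all $\al\notin F$. As $F$ increases, the bounded net $(\chi_F)$ converges to $\chi$ on each $W_\al$, hence at every point of $W$. Thus $\psi_F\to\psi$.
\end{proof}

Together with Corollary \ref{notplichko}, this answers Kalenda's question.

\begin{corollary}
There is a Banach space of density $\aleph_1$ whose dual unit ball is Valdivia compact and which is not Plichko.
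\end{corollary}

After a renorming, the topological type of the ball can be identified.

\begin{theorem}\label{cube}
The space $Y$ has an equivalent norm whose dual unit ball is homeomorphic to $[0,1]^{\omega_1}$.
\end{theorem}

\begin{proof}
Let $\Lambda_\al$ be the set of all pairs $(v,w)\in B_{\ell_1}\times B_{W_\al}$ such that $v$ is a lift of $w$. Define
$$K=\setof{\psi\in L}{|\psi(Dv,w)|\le1\text{ for all }\al<\omega_1\text{ and }(v,w)\in\Lambda_\al}.$$
This set is weak$^*$ closed, absolutely convex and contains $\frac34B_{Y^*}$. For $\xi\in B_{Y_0^*}$ let
$$K_\al(\xi)=\setof{\chi\in W_\al^*}{|\chi(w)+b(\xi)(v)|\le1\text{ for all }(v,w)\in\Lambda_\al}.$$
This is a weak$^*$ closed convex set. Since $\|b(\xi)\|\le2/3$, using \eqref{lift} we get
\begin{equation}\label{fibre}
\tfrac13B_{W_\al^*}\subseteq K_\al(\xi)\subseteq\tfrac53B_{W_\al^*}.
\end{equation}
A functional $\psi\in L$ belongs to $K$ iff $\widehat\psi\rest W_\al\in K_\al(\psi\rest Y_0)$ for every $\al$. In this case $\|\widehat\psi\|\le5/3$, so $K$ is bounded by \eqref{inverse} and \eqref{lift}. It follows that $K$ is the dual unit ball of an equivalent norm on $Y$. By Lemma \ref{chart}, \eqref{sum} and compactness, $K$ is homeomorphic to
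$$K'=\Bigl\{(\xi,(\chi_\al)_{\al<\omega_1})\in B_{Y_0^*}\times\prod_{\al<\omega_1}\tfrac53B_{W_\al^*}\colon\chi_\al\in K_\al(\xi)\text{ for all }\al\Bigr\}.$$
Each factor of this product is a ball in the dual of a separable space, so it is affinely homeomorphic to a norm compact convex subset of $\ell_2$. In particular, the weight of $K'$ is at most $\aleph_1$.

The map $\xi\mapsto K_\al(\xi)$ is lower semicontinuous. Indeed, let $\chi\in K_\al(\xi)$ and $0<\eps<1$. The inequality $\|b(\xi')-b(\xi)\|<\eps/3$ defines a neighborhood of $\xi$. For $\xi'$ in this neighborhood and $(v,w)\in\Lambda_\al$ we have
$$|(1-\eps)\chi(w)+b(\xi')(v)|\le(1-\eps)+\tfrac23\eps+\tfrac13\eps=1.$$
So $(1-\eps)\chi\in K_\al(\xi')$, and $(1-\eps)\chi$ is as close to $\chi$ as we wish.

Now let $f$ be a continuous map from a closed subset of a compact space $Z$ into $K'$. By (F4), the first coordinate of $f$ extends to a continuous map $p\colon Z\to B_{Y_0^*}$. Again by (F4), for each $\al$ the $\al$-th coordinate of $f$ extends to a continuous selection of $z\mapsto K_\al(p(z))$. Together these maps extend $f$ to a continuous map $Z\to K'$. Thus $K'$ is an absolute retract.

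If $\al$ is infinite then arbitrarily long elements of $T$ start with $\al$, so $W_\al\ne\{0\}$. By \eqref{fibre}, any point of $K'$ can then be changed in the $\al$-th coordinate alone without leaving $K'$. Hence no point of $K'$ is determined by countably many coordinates, and $K'$ has no $G_\delta$ points. Therefore every point has character $\aleph_1$, and (F6) applies.
\end{proof}

\begin{remark}
The dual ball of $\ell_1(\omega_1)$ is the cube $[-1,1]^{\omega_1}$. Thus a space with a $1$-unconditional basis and a space without the SCP can have homeomorphic dual balls.
\end{remark}

\section{Subspaces of $C[0,\omega_1]$ are Plichko}

By Corollary \ref{notplichko}, every space containing $\ell_1(\omega_1)$ has a non-Plichko subspace. On the other hand, all subspaces of a weakly Lindel\"of determined space are Plichko. The space $C[0,\omega_1]$ belongs to neither class (see \cite[Section 3]{HR}), and we now treat this case.

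Recall that every $x\in C[0,\omega_1]$ is constant on some interval $[\al,\omega_1]$ with $\al<\omega_1$. For $\delta<\omega_1$ define $(R_\delta x)(\al)=x(\min\{\al,\delta\})$. These are norm one projections with separable ranges and $R_\beta R_\delta=R_{\min\{\beta,\delta\}}$. For each $x$ the map $\delta\mapsto R_\delta x$ is norm continuous and eventually equal to $x$. Let $C_0=\setof{x\in C[0,\omega_1]}{x(\omega_1)=0}$.

\begin{lemma}\label{hull}
For every subspace $X\subseteq C_0$ there are a subspace $Z\subseteq C[0,\omega_1]$ and a closed unbounded set $\Omega\subseteq\omega_1$ such that $X=Z\cap C_0$ and $R_\delta[Z]\subseteq Z$ for all $\delta\in\Omega$.
\end{lemma}

\begin{proof}
For $\beta<\omega_1$ consider the seminorm
$$\rho_\beta(z)=\inf\setof{\|R_\beta(z-x)\|}{x\in X}$$
on $C[0,\omega_1]$. We have $\rho_\beta(z)\le\|z\|$, and $\rho_\beta(R_\delta z)=\rho_\beta(z)$ for $\delta\ge\beta$. Let $Z$ be the set of all $z$ with $\rho_\beta(z)=0$ for every $\beta<\omega_1$. It is a subspace containing $X$.

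Fix $z\in Z\cap C_0$ and $\eps>0$. For each $\beta$ choose $x_\beta\in X$ with $|z-x_\beta|<\eps$ on $[0,\beta]$. There is $m$ such that $\|z-x_\beta\|\le m$ for uncountably many $\beta$. Among these ordinals choose $\beta_1<\beta_2<\dots$ so that $z-x_{\beta_i}$ vanishes on $[\beta_{i+1},\omega_1]$. Then $|z-x_{\beta_i}|<\eps$ outside the interval $(\beta_i,\beta_{i+1})$, and these intervals are pairwise disjoint. Hence
$$\Bigl\|z-\frac1k\sum_{i=1}^kx_{\beta_i}\Bigr\|\le\eps+\frac mk$$
for every $k$. It follows that $z\in X$. Thus $X=Z\cap C_0$.

For each $\al<\omega_1$ fix a countable dense subset $N_\al$ of the range of $R_\al$. A closing-off argument gives a closed unbounded set $\Omega$ of limit ordinals such that every $\delta\in\Omega$ has the following property: if $u\in\bigcup_{\al<\delta}N_\al$, $n\in\N$ and $\rho_\beta(u)\ge1/n$ for some $\beta<\omega_1$, then $\rho_\beta(u)\ge1/n$ for some $\beta<\delta$.

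Fix $\delta\in\Omega$, $z\in Z$ and $n\in\N$. Since $\delta$ is a limit ordinal, there are $\al<\delta$ and $u\in N_\al$ with $\|R_\delta z-u\|<1/n$. For $\beta<\delta$ we have $\rho_\beta(R_\delta z)=\rho_\beta(z)=0$, so $\rho_\beta(u)<1/n$. By the choice of $\Omega$, the last inequality holds for all $\beta<\omega_1$. Consequently $\rho_\beta(R_\delta z)<2/n$ for all $\beta$. As $n$ was arbitrary, $R_\delta z\in Z$.
\end{proof}

\begin{theorem}\label{ordinal}
Every subspace of $C[0,\omega_1]$ is Plichko.
\end{theorem}

\begin{proof}
Since $C[0,\omega_1]$ is isomorphic to its hyperplane $C_0$, it suffices to consider a subspace $X\subseteq C_0$. Take $Z$ and $\Omega$ from Lemma \ref{hull} and let $(\delta_\xi)_{\xi<\omega_1}$ be the increasing enumeration of $\Omega$. Choose a countable dense subset of $R_{\delta_0}[Z]$ and of each of the spaces $(R_{\delta_{\xi+1}}-R_{\delta_\xi})[Z]$. Let $M\subseteq Z$ be the union of these sets. By induction on $\xi$, the closed span of $M$ contains $R_{\delta_\xi}z$ for every $z\in Z$. So $M$ is linearly dense in $Z$. The elements of $(R_{\delta_{\xi+1}}-R_{\delta_\xi})[Z]$ vanish on $[0,\delta_\xi]$. Hence the evaluation at any $\al<\omega_1$ is countably supported on $M$. If $X=Z$, this shows that $X$ is $1$-Plichko.

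Otherwise, choose $z_0\in Z$ with $z_0(\omega_1)=1$ and $\gamma<\omega_1$ with $z_0(\gamma)=1$. The formula $Qz=z-z(\omega_1)z_0$ defines a projection of $Z$ onto $X$, so $Q[M]$ is linearly dense in $X$. For $\al<\omega_1$ let
$$\phi_\al(z)=z(\al)-z_0(\al)z(\gamma).$$
Then $\|\phi_\al\|\le1+\|z_0\|$ and $\phi_\al(z_0)=0$. Thus $\phi_\al Q=\phi_\al$ on $Z$, and $\phi_\al$ is countably supported on $Q[M]$.

Let $x\in X$ and $c=\sup_\al|\phi_\al(x)|$. For large $\al$ we have $x(\al)=0$ and $z_0(\al)=1$, which gives $|x(\gamma)|\le c$. It follows that $\|x\|\le(1+\|z_0\|)c$. So the functionals which are countably supported on $Q[M]$ are norming for $X$.
\end{proof}

\begin{corollary}
A Banach space all of whose subspaces are Plichko need not be weakly Lindel\"of determined.
\end{corollary}

\section{Questions}

The proof of Theorem \ref{ball} depends on $\ell_1$-sums, and the proof of Theorem \ref{noproj} depends on a failure of the approximation property. We do not know whether these features can be avoided.

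\begin{question}
Let $X$ be an Asplund space whose dual ball is Valdivia compact. Is $X$ Plichko?
\end{question}

\begin{question}
Let $X$ have the metric approximation property and a semi-Eberlein dual ball. Does $X$ have the SCP?
\end{question}

The last question is suggested by Theorem \ref{ordinal}.

\begin{question}
Suppose that every subspace of $X$ has a norming Markushevich basis. Is $X$ weakly Lindel\"of determined?
\end{question}

\begin{thebibliography}{99}

\bibitem{B} J. Bourgain, {\em On separable Banach spaces, universal for all separable reflexive spaces}, Proc. Amer. Math. Soc. {\bf 79} (1980), 241--246.

\bibitem{HR} P. H\'ajek and T. Russo, {\em Norming Markushevich bases: recent results and open problems}, arXiv:2402.18442 (2024).

\bibitem{JS} W. B. Johnson and A. Szankowski, {\em Complementably universal Banach spaces}, Studia Math. {\bf 58} (1976), 91--97.

\bibitem{JZ} W. B. Johnson and M. Zippin, {\em Extension of operators from weak$^*$-closed subspaces of $\ell_1$ into $C(K)$ spaces}, Studia Math. {\bf 117} (1995), 43--55.

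\bibitem{Ka1} O. Kalenda, {\em Valdivia compact spaces in topology and Banach space theory}, Extracta Math. {\bf 15} (2000), 1--85.

\bibitem{Ka2} O. Kalenda, {\em A new Banach space with Valdivia dual unit ball}, Israel J. Math. {\bf 131} (2002), 139--147.

\bibitem{KK} O. Kalenda and W. Kubi\'s, {\em Complementation in spaces of continuous functions on compact lines}, J. Math. Anal. Appl. {\bf 386} (2012), 241--257.

\bibitem{Ku1} W. Kubi\'s, {\em Linearly ordered compacta and Banach spaces with a projectional resolution of the identity}, Topology Appl. {\bf 154} (2007), 749--757.

\bibitem{Ku2} W. Kubi\'s, {\em Banach spaces with projectional skeletons}, J. Math. Anal. Appl. {\bf 350} (2009), 758--776.

\bibitem{KL} W. Kubi\'s and A. Leiderman, {\em Semi-Eberlein spaces}, Topology Proc. {\bf 28} (2004), 603--616.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, {\em Classical Banach Spaces I. Sequence Spaces}, Springer, Berlin, 1977.

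\bibitem{M} E. Michael, {\em Continuous selections. I}, Ann. of Math. (2) {\bf 63} (1956), 361--382.

\bibitem{Sh} E. V. Shchepin, {\em On Tychonoff manifolds}, Dokl. Akad. Nauk SSSR {\bf 246} (1979), 551--554.

\bibitem{Sz} A. Szankowski, {\em Subspaces without the approximation property}, Israel J. Math. {\bf 30} (1978), 123--129.

\end{thebibliography}

\end{document}
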